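\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Regular and transducer functions: short proofs]{Regular functions, transducers, and $C[0,1]$:\\ short proofs of three classification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franklin, H\"olzl, Melnikov, Ng, and Turetsky proved that three classes of functions $[0,1]\to[0,1]$ coincide: the continuous regular functions, those computed by nondeterministic binary transducers, and those computed by deterministic signed binary transducers. We give a self-contained proof of about one page. Up to adding integers, a continuous regular function has only finitely many dyadic blow-ups, and these supply the states of the deterministic transducer. We also give short proofs of the two index set theorems of the same authors, and we lower their bound on the index set of the Banach space $C[0,1]$ from $\Sigma^0_7$ to $\Pi^0_5$.
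\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real function can be specified by a finite automaton which checks its graph, or by one which produces its values. Franklin, H\"olzl, Melnikov, Ng, and Turetsky~\cite{FHMNT} compared these two approaches as part of a study of classification problems in $C[0,1]$. They answered the following questions:
\begin{enumerate}
\item[(Q.1)] If an automaton can check the graph of a continuous function, can an automaton also compute the function?
\item[(Q.2)] How difficult is it to recognize the functions for which such automata exist?
\item[(Q.3)] How difficult is it to recognize the space $C[0,1]$ itself?
\end{enumerate}
Most of their article is devoted to (Q.1), and our main purpose is to give a simple proof of their answer to it. We then treat (Q.2) and (Q.3) as well. None of our proofs uses a result of~\cite{FHMNT} or of the earlier literature on regular functions.

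\subsection{Regular and transducer functions}
A function is \emph{regular} if a B\"uchi automaton accepts its graph written in binary. The systematic study of these functions began with Chaudhuri, Sankaranarayanan, and Vardi~\cite{CSV}, who showed that the continuous ones are Lipschitz. Block Gorman et al.~\cite{BG} added that the continuous ones are locally affine off a nowhere dense null set. A \emph{transducer} reads the digits of $x$ and, after a fixed delay, writes the digits of $f(x)$. This model comes from on-line arithmetic; see \cite{TE,Muller,Kon}. Precise definitions are in Section~\ref{sec:background}.

\begin{theorem}[Franklin et al.~{\cite[Theorems 1.1 and 3.1]{FHMNT}}]\label{thm:main}
For $f\colon[0,1]\to[0,1]$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is continuous and regular;
\item[(ii)] some nondeterministic transducer computes $f$ in binary;
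\item[(iii)] some deterministic transducer computes $f$ in signed binary.
\end{enumerate}
\end{theorem}

The difficult implication is (i)~$\Rightarrow$~(iii). The only earlier proof known to us is the one in~\cite{FHMNT}, which has four stages. The automaton is determinized, and a pumping analysis shows that $f$ is Lipschitz. That analysis is then turned into a nondeterministic transducer with two competing runs. Finally, a second transducer simulates the first on two neighbouring inputs while keeping track of carries.

We need none of these stages. Instead we restrict $f$ to a dyadic interval of length $2^{-n}$, magnify both axes by $2^n$, and call the result a \emph{blow-up} of $f$. The set of states which the automaton can reach over the interval determines each value of the blow-up modulo $1$. By continuity, it therefore determines the blow-up up to a single integer constant. So there are essentially finitely many blow-ups, and we can use them as the states of a transducer.

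Both halves of this argument have precedents. The first is a Myhill--Nerode argument. Its closest relative is the kernel of a closed set, introduced by Adamczewski and Bell~\cite{AB}. Charlier, Leroy, and Rigo~\cite{CLR} showed that a closed subset of the unit cube is regular exactly when its kernel is finite, and this fact is used in~\cite{BG}. The kernel cuts a graph into squares, whereas we keep a whole vertical strip, so that each piece is again a function on an interval. For the second half, taking the function which remains to be computed as the state is a familiar device in exact real arithmetic, and so is our rule for choosing digits; see Berger~\cite{Berger}, and compare \cite{Kon,TE}. Our contribution is to connect the two by working modulo integers.

\subsection{Classification via index sets}
Call $f$ \emph{almost linear} if it is locally affine off a nowhere dense null set. Call it \emph{pointwise linear-time} if an eventually periodic binary expansion of $f(d)$ can be computed in linear time from a finite binary expansion of $d$. Finiteness of the set of blow-ups is easy to test, and this shortens the answer to (Q.2).

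\begin{theorem}[Franklin et al.~{\cite[Theorem 1.3]{FHMNT}}]\label{thm:local}
Among the pointwise linear-time, almost linear, Lipschitz functions which map rationals to rationals, being regular (equivalently, transducer) is $\Sigma^0_2$-complete.
\end{theorem}

This means that a $\Sigma^0_2$ predicate expresses regularity on the indices of such functions, and that every $\Sigma^0_2$ set reduces to regularity by a computable map which only outputs such indices.

\subsection{Recognizing $C[0,1]$ among Banach spaces}
Let $B_0,B_1,\ldots$ be an effective list of the partial computable normed spaces over $\mathbb{Q}$. We write $\val{B_i}$ for the completion of $B_i$, and $\cong$ for linear isometry.

\begin{theorem}\label{thm:global}
The set $\{i : \val{B_i}\cong C[0,1]\}$ is arithmetical. In fact, it is $\Pi^0_5$.
\end{theorem}

The first assertion is \cite[Theorem 1.4]{FHMNT}. That proof builds on Brown~\cite{Brown}: it recovers the constant $1$, then the lattice operations, and then a strictly monotonic function. It yields the bound $\Sigma^0_7$, and the bound $\Pi^0_6$ is conjectured there. We recover points of $[0,1]$ rather than functions, and then put these points in order.

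\medskip

Section~\ref{sec:background} fixes the definitions. Sections~\ref{sec:main}, \ref{sec:local}, and~\ref{sec:global} prove the three theorems, and Section~\ref{sec:conclusion} is a brief conclusion.

\section{Background on regular functions}\label{sec:background}

We use the definitions of~\cite{FHMNT}. As there, automata are only applied to functions with values in $[0,1]$.

\subsection{Representing the real numbers}
A \emph{signed} string is a string over $\{-1,0,1\}$, so binary strings are a special case. A finite or infinite signed string $\alpha$ has the value $\val{\alpha}=\sum_{s<|\alpha|}\alpha(s)2^{-s-1}\in[-1,1]$. An infinite string with value $x$ is a \emph{representation} of $x$. If $\sigma$ is finite, then
\[
2^{|\sigma|}\,\val{\sigma}\in\mathbb{Z}
\qquad\text{and}\qquad
\val{\sigma\alpha}=\val{\sigma}+2^{-|\sigma|}\,\val{\alpha}.
\]
We write $\alpha\res n$ for the prefix of length $n$. For strings of equal length, $\alpha\oplus\beta$ is $\alpha(0)\beta(0)\alpha(1)\beta(1)\cdots$.

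It is well known that a bounded counter suffices to compare two representations.

\begin{fact}\label{fact:counter}
Given infinite signed strings $\beta$ and $\gamma$, let $c_0=0$ and $c_{n+1}=2c_n+\beta(n)-\gamma(n)$. Then $\val{\beta}=\val{\gamma}$ if and only if $|c_n|\le 2$ for all $n$.
\end{fact}

\begin{proof}
By induction, $c_n=2^n(\val{\beta\res n}-\val{\gamma\res n})$. This differs from $2^n(\val{\beta}-\val{\gamma})$ by at most $2$.
\end{proof}

\subsection{Regular functions}
A \emph{B\"uchi automaton} is a nondeterministic finite automaton which accepts an infinite string when some run on it visits accepting states infinitely often. A function $f\colon[0,1]\to[0,1]$ is \emph{regular} if some B\"uchi automaton accepts exactly the binary strings $\alpha\oplus\beta$ with $f(\val{\alpha})=\val{\beta}$.

\subsection{Transducer functions}
A \emph{transducer with delay $D$} is a finite-state machine which reads one digit at every step. It writes nothing during the first $D$ steps, and one digit at each later step. If it is nondeterministic, it may have several available moves, or none, in which case the run dies. It \emph{computes} $f$ if, on every representation of every $x\in[0,1]$, it has an infinite run and each of its infinite runs writes a representation of $f(x)$. Input and output are either both binary or both signed.

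\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We add a fourth condition to the theorem and prove a cycle of implications.

\begin{definition}
The \emph{blow-up} of $f$ at a finite binary string $\sigma$ is the function
\[
f_\sigma(t)=2^{|\sigma|}f\bigl(\val{\sigma}+2^{-|\sigma|}t\bigr),\qquad t\in[0,1].
\]
Two functions are \emph{congruent} if their difference is an integer constant.
\end{definition}

Congruent functions have the same oscillation $\osc g=\sup g-\inf g$.

\begin{theorem}\label{thm:four}
For $f\colon[0,1]\to[0,1]$, each of the conditions \textup{(i)--(iii)} of Theorem~\ref{thm:main} is equivalent to:
\begin{enumerate}
\item[(iv)] the blow-ups of $f$ lie in finitely many congruence classes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iv): Let $A$ be a B\"uchi automaton for $f$. Let $S(\sigma)$ be the set of states which $A$ can reach by reading $\sigma\oplus\tau$ for some $\tau$ of length $|\sigma|$. There are finitely many such sets, so it suffices to show that $f_\sigma$ and $f_{\sigma'}$ are congruent whenever $S(\sigma)=S(\sigma')$.

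Let $t\in[0,1]$ have the binary representation $\alpha$. Write a binary representation of $f(\val{\sigma\alpha})$ as $\tau\beta$, where $|\tau|=|\sigma|$. Then $A$ has an accepting run on $(\sigma\oplus\tau)(\alpha\oplus\beta)$. Its state after $\sigma\oplus\tau$ belongs to $S(\sigma)=S(\sigma')$, so $A$ also accepts $(\sigma'\oplus\tau')(\alpha\oplus\beta)$ for some $\tau'$. Consequently,
\[
f_\sigma(t)=2^{|\tau|}\,\val{\tau}+\val{\beta}
\qquad\text{and}\qquad
f_{\sigma'}(t)=2^{|\tau'|}\,\val{\tau'}+\val{\beta}.
\]
Thus $f_\sigma-f_{\sigma'}$ takes only integer values. It is continuous on $[0,1]$, and hence constant.

\medskip

(iv) $\Rightarrow$ (iii): To accommodate negative digits, put $F(x)=f(|x|)$ on $[-1,1]$. For a finite signed string $\sigma$, let
\[
F_\sigma(t)=2^{|\sigma|}F\bigl(\val{\sigma}+2^{-|\sigma|}t\bigr),\qquad t\in[-1,1].
\]
For $t\in[0,1]$, each of the two halves $F_\sigma(t)$ and $F_\sigma(-t)$ has the form $f_\rho(t)$ or $f_\rho(1-t)$ for a binary string $\rho$ of length $|\sigma|$. The halves meet at $t=0$, so their congruence classes determine that of $F_\sigma$. Hence the $F_\sigma$ also lie in finitely many classes. Each is bounded, so we can fix an integer $D\ge1$ with $\osc F_\sigma\le 2^D$ for all $\sigma$.

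Let $G$ be the set of those functions
\[
2^{-D}(F_\sigma-m)\qquad(\sigma\text{ a finite signed string},\ m\in\mathbb{Z})
\]
whose values lie in $[-1,1]$. Each congruence class contributes only finitely many such functions, so $G$ is finite. The members of $G$ will be states, and from state $g$ the transducer will compute $g$.

Suppose that the transducer reads the digit $a$ in state $g=2^{-D}(F_\sigma-m)$. The function
\[
h(t)=2g\Bigl(\frac{a+t}{2}\Bigr)=2^{-D}\bigl(F_{\sigma a}(t)-2m\bigr)
\]
has values in $[-2,2]$ and oscillation at most $1$. Let $b=1$ if $\sup h>1$, let $b=-1$ if $\inf h<-1$, and let $b=0$ otherwise. Then $g'=h-b$ has values in $[-1,1]$, and so $g'\in G$. The transducer writes $b$ and moves to $g'$. This move depends only on $g$ and $a$, and it satisfies
\begin{equation}\label{eq:step}
g\Bigl(\frac{a+t}{2}\Bigr)=\frac{b+g'(t)}{2}\qquad\text{for all } t\in[-1,1].
\end{equation}
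If the transducer starts in state $g$, reads $\alpha$, and writes $\beta$, then $n$ applications of \eqref{eq:step} give $|g(\val{\alpha})-\val{\beta\res n}|\le 2^{-n}$. Therefore $\val{\beta}=g(\val{\alpha})$.

It remains to start the machine. It stores the first $D$ digits $\sigma$ of its input without writing, and enters the state $2^{-D}F_\sigma\in G$. On input $\sigma\alpha$, its output thus has the value $2^{-D}F_\sigma(\val{\alpha})=F(\val{\sigma\alpha})$. In particular, it computes $f$.

\medskip

(iii) $\Rightarrow$ (ii): A binary representation of $x$ is also a signed one, so we may run the given transducer on it. Whenever that transducer produces a digit $\beta(n)$, we guess a bit $\gamma(n)$ and write it instead. We maintain the counter of Fact~\ref{fact:counter}, and the run dies if the counter leaves $[-2,2]$. The outputs of the infinite runs are exactly the binary representations of $\val{\beta}=f(x)$, and there is at least one of these.

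\medskip

(ii) $\Rightarrow$ (i): Let $M$ compute $f$ with delay $D$. On input $\alpha\oplus\gamma$, our automaton guesses a run of $M$ on $\alpha$. It remembers the last $D+1$ bits of $\gamma$, and so it can compare the output of this run with $\gamma$ by means of the counter. It dies if the run of $M$ dies or the counter leaves $[-2,2]$, and all its states are accepting. It therefore accepts exactly when $\val{\gamma}=f(\val{\alpha})$, and $f$ is regular.

By K\"onig's lemma, this automaton accepts any string all of whose prefixes have runs. The accepted strings thus form a closed, hence compact, set. The graph of $f$ is a continuous image of this set, and a function with compact graph is continuous.
\end{proof}

The last two implications follow the same plan as in~\cite{FHMNT}, with the counter replacing a list of transitions.

\begin{remark}\label{rem:lip}
The proof did not use the Lipschitz theorem of~\cite{CSV}, but blow-ups give that too, with an explicit constant. Let $f$ be continuous, let $A$ be an automaton for $f$ with $N$ states, and fix $\sigma$. For each $\tau$ such that $\sigma\oplus\tau$ begins an accepted string, choose the state of an accepting run just after $\sigma\oplus\tau$. Distinct strings $\tau,\tau'$ receive distinct states, since otherwise $f$ would take two values $\val{\tau\beta}\ne\val{\tau'\beta}$ at one point. So the range of $f_\sigma$ is an interval covered by $N$ unit intervals, and $\osc f_\sigma\le N$. Summing over consecutive dyadic intervals gives $|f(x)-f(y)|\le N|x-y|$ for dyadic $x,y$, and hence for all $x,y$. It also follows that the delay $D=1+\lceil\log_2N\rceil$ suffices.
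\end{remark}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

The upper bound, and the idea of coding by bumps of height about $4^{-n}$ near $2^{-n}$, come from~\cite{FHMNT}. Condition (iv) takes care of the verification.

By the proof of Theorem~\ref{thm:four}, a continuous $f$ is regular if and only if some deterministic signed transducer outputs a representation of $f(|\val{\alpha}|)$ on every input $\alpha$. By continuity, it is enough to test the inputs $\sigma0^\omega$. Each test is an equality of computable reals, which is $\Pi^0_1$. So regularity is $\Sigma^0_2$.

Now let $S$ be $\Sigma^0_2$. From $z$ we can compute a Turing machine which prints infinitely often if and only if $z\notin S$. Let $r(n)=1$ if it prints at step $n$, and let $r(n)=0$ otherwise. Define $f_z\colon[0,1]\to[0,1]$ by
\[
f_z(0)=0,\qquad f_z(2^{-n})=r(n)4^{-n}\quad(n\ge0),
\]
and by linear interpolation on each $[2^{-n-1},2^{-n}]$. The pieces have rational coefficients, and their slopes have absolute value at most $2$. Hence $f_z$ is Lipschitz and almost linear, and it maps rationals to rationals. If $\sigma=0^n1\rho$, then
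\[
f_z(\val{\sigma})=4^{-n-1}\bigl((1-\val{\rho})\,r(n+1)+4\val{\rho}\,r(n)\bigr).
\]
Evaluating this takes $n+1$ steps of the machine and a bounded number of shifts, additions, and subtractions. So $f_z$ is pointwise linear-time, by an algorithm which can be found from $z$. Together with the Lipschitz constant, this also gives an index for $f_z$ as a computable real function.

If $z\notin S$, then the blow-up at $0^n$ has the value $2^{-n}$ at $t=1$ for infinitely many $n$. These blow-ups are pairwise incongruent, so $f_z$ is not regular.

If $z\in S$, then $f_z$ consists of finitely many pieces $px+q$, with rational $p,q$ and dyadic breakpoints. Every sufficiently short dyadic interval $[k2^{-n},(k+1)2^{-n}]$ lies within one piece, and its blow-up is $pt+(pk+2^nq)$. The numbers $pk+2^nq$ have bounded denominators. Thus (iv) holds, and $f_z$ is regular. \qed

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

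We call the elements of $B_i$ \emph{special points}. A \emph{basic ball} has a special centre and a rational radius. Suppose for now that $\val{B_i}\cong C[0,1]$, and identify the two spaces. Our algorithms only use $i$, so we remain free to change the identification.

We first obtain point evaluations by differentiating the norm. This idea goes back to Banach's proof of the Banach--Stone theorem~\cite[Chapter XI]{Banach}. The category argument is an effective instance of Mazur's theorem on smooth points~\cite{Mazur}.

\begin{lemma}\label{lem:points}
There are signs $s_j\in\{-1,1\}$ and a dense sequence $(x_j)$ in $[0,1]$ such that the reals $s_jf(x_j)$ are computable, uniformly in $i$, $j$, and the special point $f$.
\end{lemma}

\begin{proof}
Call $(s,x)\in\{-1,1\}\times[0,1]$ a \emph{peak} of $p\in C[0,1]$ if $sp(x)=\|p\|$. For $t>0$, put $\Delta_t(p,f)=(\|p+tf\|-\|p\|)/t$. Every peak $(s,x)$ of $p$ satisfies $\|p\pm tf\|\ge\|p\|\pm tsf(x)$, that is,
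\begin{equation}\label{eq:squeeze}
-\Delta_t(p,-f)\le sf(x)\le\Delta_t(p,f).
\end{equation}
For special $f$ and $k\in\mathbb{N}$, let $U_{f,k}$ be the set of $p$ for which the outer terms differ by less than $2^{-k}$ for some rational $t>0$. These sets are uniformly effectively open.

They are also dense. Suppose that $p$ has exactly one peak $(s,x)$, and let $(s_t,x_t)$ be a peak of $p+tf$. Then $\Delta_t(p,f)\le s_tf(x_t)$, and compactness gives $(s_t,x_t)\to(s,x)$ as $t\to0$. So $\Delta_t(p,f)\to sf(x)$. The same holds for $-f$, whence $p\in U_{f,k}$. Functions with exactly one peak are dense: if $(s,x)$ is any peak of $p$ and $\varepsilon>0$, then it is the only peak of $y\mapsto p(y)+\varepsilon s(1-|y-x|)$.

The nested ball proof of the Baire category theorem now computes, uniformly in $j$, a point $p_j$ of the $j$th basic ball which lies in every $U_{f,k}$. Let $(s_j,x_j)$ be a peak of $p_j$. By searching for $t$ in \eqref{eq:squeeze}, we compute $s_jf(x_j)$ to any precision.

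Finally, given an open interval $J\subseteq[0,1]$, take a function of norm $1$ which vanishes off $J$. Some $p_j$ is at distance less than $1/2$ from it, and then $x_j\in J$.
\end{proof}

Let $P=\{x_j: j\in\mathbb{N}\}$. We order $P$ by means of betweenness, a relation which Harrison-Trainor and Haydar~\cite{HH} also used to characterize $[0,1]$ among Polish spaces.

\begin{lemma}\label{lem:between}
Let $a,b,c\in P$ be distinct. Then $c$ lies between $a$ and $b$ if and only if, for every special $h$ with $h(c)>0$, there is a special $f$ such that $f(a)<0<f(b)$ and $|f|+h\ge0$ on $P$.
\end{lemma}

\begin{proof}
Suppose that $c$ lies between $a$ and $b$, and that $h(c)>0$. Choose an open interval $J\ni c$ between $a$ and $b$ on which $h>0$. Take a continuous function which equals $-\|h\|-1$ on the side of $J$ containing $a$, and $\|h\|+1$ on the other side. Any special $f$ at distance less than $1$ from it is as required.

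Otherwise, choose a special $h$ which is positive at $c$ and negative on the interval from $a$ to $b$. Any $f$ with $f(a)<0<f(b)$ has a zero in that interval, and $|f|+h<0$ at nearby points of $P$.
\end{proof}

\begin{proposition}\label{prop:iso}
There is an algorithm with oracle $\mathbf{0}''$ which has the following property. Whenever $\val{B_i}\cong C[0,1]$, there is a surjective linear isometry $T\colon\val{B_i}\to C[0,1]$ such that the algorithm computes the real $(Tf)(q)$ from $i$, a special point $f$, and $q\in\mathbb{Q}\cap(0,1)$.
\end{proposition}

\begin{proof}
Using $\mathbf{0}'$, find a special $u$ with $|s_ju(x_j)|\ge1$ for all $j$. Then $u$ has no zero, and after negating the identification if necessary, $u$ is positive. So $s_j$ is the sign of $s_ju(x_j)$. With $u$ as a parameter, the reals $f(x_j)$ are therefore uniformly computable without any oracle.

The relation $x_j=x_k$ is now $\Pi^0_1$, since it says that all special points agree at $x_j$ and $x_k$. By Lemma~\ref{lem:between}, betweenness for distinct points is $\Pi^0_3$, so $\mathbf{0}''$ can enumerate its failures. Exactly one of three distinct points lies between the other two. Hence $\mathbf{0}''$ decides betweenness by waiting until two candidates have failed.

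It follows that $\mathbf{0}''$ can list $P\cap(0,1)$ without repetitions, as these are the points of $P$ which lie between two others. After reflecting $[0,1]$ if necessary, the first listed point is less than the second, and betweenness then gives the whole order. Cantor's back-and-forth construction yields a $\mathbf{0}''$-computable order isomorphism from $\mathbb{Q}\cap(0,1)$ onto $P\cap(0,1)$. Both sets are dense, so it extends to a homeomorphism $\theta$ of $[0,1]$. Put $Tf=f\circ\theta$.
\end{proof}

To finish the proof of Theorem~\ref{thm:global}, run this algorithm on an arbitrary index $i$, and write $T_if(q)$ for its output. Below, $f$ ranges over special points, $q,q'$ over $\mathbb{Q}\cap(0,1)$, and $\varepsilon,\delta$ over positive rationals. Consider the following conditions:
\begin{enumerate}
\item $B_i$ is a total normed space, and each $T_if(q)$ is a total, rapidly converging sequence of rationals (which we identify with its limit);
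\item $T_if(q)$ is $\mathbb{Q}$-linear in $f$, and $\sup_q|T_if(q)|=\|f\|$ for all $f$;
\item for all $f$ and $\varepsilon$ there is a $\delta$ such that $|T_if(q)-T_if(q')|\le\varepsilon$ whenever $|q-q'|<\delta$;
\item for every rational polynomial $p$ and every $\varepsilon$ there is an $f$ such that $|T_if(q)-p(q)|\le\varepsilon$ for all $q$.
\end{enumerate}
If $\val{B_i}\cong C[0,1]$, they hold by Proposition~\ref{prop:iso}. Conversely, (1)--(3) say that $T_i$ extends to a linear isometric embedding of $\val{B_i}$ into $C[0,1]$, and (4) makes this embedding onto. Relative to $\mathbf{0}''$, condition (1) is $\Pi^0_2$. Given (1), condition (2) is $\Pi^0_2$ and conditions (3) and (4) are $\Pi^0_3$ relative to the same oracle. The index set is therefore $\Pi^0_3(\mathbf{0}'')=\Pi^0_5$. \qed

\section{Conclusion: Interpreting the proofs}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} shows what each assumption in (Q.1) contributes. Regularity leaves finitely many blow-ups modulo $1$. Continuity turns pointwise agreement modulo $1$ into congruence. Signed digits provide the overlap which lets a single output digit serve for all continuations of the input. The resulting condition (iv) mentions no automata, although by Theorem~\ref{thm:local} it is still $\Sigma^0_2$-complete.

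For (Q.3), we have not determined the exact complexity. The set of homeomorphic copies of $[0,1]$ among Polish spaces is $\boldsymbol{\Pi}^0_4$-complete~\cite{HH}, and C\'uth, Dole\v{z}al, Kurka, and Rondo\v{s}~\cite{CDKR} have shown that the isometry class of $C(2^{\mathbb{N}})$ is $\boldsymbol{\Pi}^0_3$-complete. We ask whether the index set of $C[0,1]$ is $\Pi^0_4$-complete.

\end{document}
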